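# A short proof of the correspondence between poles of cubic differentials and ends of convex projective surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie proved that meromorphic cubic differentials on a punctured surface correspond to convex projective structures whose ends are cusps, geodesic ends, V-ends or twisted polygons. He also matched each type of pole with a type of end. We give a short proof of the full theorem. Near a pole, the angle of a projective line in the flat metric satisfies $\theta'=\sin3\theta+o(1)$. This scalar equation and a count of boundary faces replace the Stokes analysis of earlier proofs. In the other direction, one length–area argument handles all types of ends.

## 1. Introduction

### The theorem

Let $\Sigma\ne S^2$ be a closed connected oriented surface with finitely many points removed. A convex projective structure identifies the universal cover of $\Sigma$ with a properly convex domain $\Omega\subset\mathbb{RP}^2$, on which $\pi_1\Sigma$ acts through $\mathrm{SL}_3(\mathbb R)$.

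Let $U$ be a closed punctured disc around a puncture $p$. Fix a component $\tilde U\subset\Omega$ of its preimage and a generator $h$ of the stabilizer of $\tilde U$. Thus $h=\mathrm{id}$ exactly when $\Sigma$ is a plane. We write $P\to p$ when $P\in\tilde U$ and the projection of $P$ tends to $p$. The *developed boundary* $B\subset\partial\Omega$ is the set of limit points of such sequences. The end $p$ is called

- a *cusp* if $B$ is a point;
- a *geodesic end* if $B$ is a segment;
- a *V-end* if $B$ is the union of two non-collinear segments with a common endpoint;
- a *broken geodesic end with $n$ pieces* if $B$ is the closure of a chain of segments $(Y_j)_{j\in\mathbb Z}$, with consecutive segments non-collinear and $hY_j=Y_{j+n}$. When $\Sigma$ is a plane, this means that $\Omega$ is an $n$-gon.

Let $\mathcal P_0(\Sigma)$ be the set of convex projective structures all of whose ends have these types.

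Let $\mathcal C_0(\Sigma)$ be the set of pairs $(J,b)$, where $J$ is a positively oriented complex structure making each end a punctured disc, and $b$ is a holomorphic cubic differential that is meromorphic at the punctures. If $\chi(\Sigma)\ge0$ we require $b\not\equiv0$. A removable singularity counts as a pole of order $\le2$. The *residue* $R$ at a third order pole is the coefficient of $z^{-3}dz^3$.

**Theorem** (Nie [N1, Theorem 1.1]). *Taking the conformal class of the Blaschke metric and the Pick differential gives a bijection $\mathcal P_0(\Sigma)\to\mathcal C_0(\Sigma)$. Poles and ends correspond as follows.*

| Pole | End |
|---|---|
| order $\le2$ | cusp, $h$ parabolic |
| order $3$, $\operatorname{Re}R=0$ | geodesic end, $h$ quasi-hyperbolic or planar |
| order $3$, $\operatorname{Re}R>0$ | geodesic end, $h$ hyperbolic |
| order $3$, $\operatorname{Re}R<0$ | V-end, $h$ hyperbolic |
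| order $n+3\ge4$ | broken geodesic end with $n$ pieces |

### Earlier proofs

The closed case is due to Labourie [La] and Loftin [Lo1]. Poles of order $\le2$ were treated by Benoist and Hulin [BH], poles of order $\le3$ by Loftin [Lo2, Lo3], and the plane by Dumas and Wolf [DW]. The proofs of the general case that I know are [N1] and its revision [N2].

To pass from poles to ends, these two papers follow [DW] and compare the affine sphere with the Țițeica surface through a matrix differential equation. This needs the exact exponential decay rate of the solution of Wang's equation and an analysis of unipotent jumps across Stokes directions. At third order poles it also needs a factorization of a divergent comparison matrix.

To pass from ends to poles, [N1] uses the continuous dependence of affine spheres on the domain, Benzécri's compactness theorem, two theorems of Huber, and Marquis's characterization of finite volume ends.

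### What is new

The statement is Nie's; the proof is new and uses none of the tools just listed. It rests on two arguments.

1. **Poles give polygons (§7).** We follow straight lines of $\Omega$ in the flat metric. Each has one of $2n$ asymptotic directions, and this direction determines the face of $\partial\Omega$ where the line ends. So there are at most $2n$ faces modulo $h$. The $n$ attracting directions give edges, which forces an $n$-gon. Any exponential decay rate suffices.
2. **Ends give poles (§5).** All four types of end have at most quadratic area growth. This gives both the conformal puncture and the meromorphy of $b$.

The preliminary lemmas in §§2–4 are known in substance, and we prove them too. No result on the special cases above is assumed.

### What is quoted

We use the two background facts that underlie the statement itself.

**(A) The affine sphere correspondence** (Cheng–Yau [CY1, CY2], Wang [Wg]; see [Lo1, BH]). Convex projective structures on $\Sigma$ correspond bijectively to pairs $(g,b)$, where $g$ is a complete metric, $b$ is a cubic differential holomorphic for the conformal class of $g$, and
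$$\kappa_g=-1+2\|b\|_g^2.\tag{1}$$
These are the Blaschke metric and the Pick differential. There is an equivariant lift $X:\Omega\to\mathbb R^3$ into a convex cone over $\Omega$. If locally $g=H|dz|^2$ and $b=q\,dz^3$, so that $\|b\|_g^2=|q|^2/H^3$, then
$$X_{zz}=(\log H)_zX_z+\frac qHX_{\bar z},\qquad X_{z\bar z}=\frac H2X.\tag{2}$$

**(B) The Jordan types of $h$** (see [M, §2]). An orientation-preserving automorphism $h\in\mathrm{SL}_3(\mathbb R)$ of $\Omega$ with no fixed point in $\Omega$ has positive eigenvalues. It is *hyperbolic* (three distinct eigenvalues), *quasi-hyperbolic* (two, not diagonalizable), *planar* (two, diagonalizable) or *parabolic* (a single Jordan block).

Besides textbook facts, we also use two general tools.

**(C) The Omori–Yau principle** [Y]. On a complete surface with curvature bounded below, a smooth function $v$ that is bounded above has a sequence of points along which $v\to\sup v$, $|\nabla v|\to0$ and $\limsup\Delta v\le0$.

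**(D) Sub- and supersolutions** [Wn, Theorem 9]. Let $g_-\le g_+$ be locally Lipschitz conformal metrics satisfying (1) weakly with $\le$ and $\ge$ respectively. Then (1) has a smooth solution between them.

Throughout, $C$ denotes a positive constant that may change from line to line, and $\asymp$ means equality up to bounded positive factors. We shrink $U$ freely.

## 2. Wang's equation

Lemmas 1 and 2 follow the method of Wan, Wan–Au and Li [Wn, WA, Li]; see [N2, Theorem 1.1] for the general result. Put $g_0=2^{1/3}|b|^{2/3}$. This flat metric solves (1) away from the zeros of $b$.

**Lemma 1.** *For given $(J,b)$ there is at most one complete solution $g$ of (1), and it satisfies $g\ge g_0$.*

*Proof.* Let $e^\phi g$ be either $g_0$ or another solution. It suffices to show that $\phi\le0$. Where $\phi>0$,
$$\tfrac12\Delta_g\phi=e^\phi-1+2\|b\|_g^2(1-e^{-2\phi})\ge e^\phi-1.$$
Let $v$ be a smooth nondecreasing function of $\phi$ that equals $-e^{-\phi/2}$ for $\phi\ge0$ and is constant for $\phi\le-1$. Then $v$ is smooth on $\Sigma$, and where $\phi>0$,
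$$|v|\Delta_gv+|\nabla v|^2=\tfrac12e^{-\phi}\Delta_g\phi\ge1-v^2.$$
Since $\kappa_g\ge-1$, (C) applies. If $\sup\phi>0$, it gives $0\ge1-(\sup v)^2>0$, a contradiction. ∎

**Lemma 2.** *If $(J,b)\in\mathcal C_0(\Sigma)$, then (1) has a complete solution $g$. Near a pole of order $\le2$ we have $g\asymp|dz|^2/(|z|\log|z|)^2$. Near a pole of order $\ge3$ we have $g\asymp g_0$.*

*Proof.* If $b\equiv0$, take the hyperbolic metric.

Otherwise, around each zero of $b$ and each puncture of order $\le2$, take disjoint coordinate discs $\{|z|<1\}$ containing no other zero or puncture. Let $g_{\rm hyp}$ be the complete hyperbolic metric of this disc or punctured disc. Choose $\epsilon\in(0,1]$ with $\epsilon g_{\rm hyp}<g_0$ on $|z|=\frac12$. Set $g_-=\max(g_0,\epsilon g_{\rm hyp})$ on each $\{|z|\le\frac12\}$, and $g_-=g_0$ elsewhere.

A maximum of subsolutions is a subsolution, so $g_-$ is one. It equals $\epsilon g_{\rm hyp}$ near the poles of order $\le2$ and $g_0$ near the other poles. In particular it is complete.

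Let $g_1$ be a smooth conformal metric equal to $g_-$ near the punctures. Both $\kappa_{g_1}$ and $\|b\|_{g_1}$ are bounded, so a large constant multiple of $g_1$ is a supersolution above $g_-$. Apply (D). ∎

Now let $p$ be a pole of order $\ge3$. On the universal cover of $U$ write
$$b=2\,d\zeta^3,\qquad g=2e^u|d\zeta|^2,$$
and let $r$ be the $|d\zeta|$-distance to $\partial U$.

**Lemma 3.** *For $r\ge2$ we have $|u|+|u_\zeta|\le Ce^{-r}$.*

*Proof.* By Lemmas 1 and 2, $0\le u\le M$ for some $M$. Equation (1) reads $\Delta u=4(e^u-e^{-2u})$, so $4u\le\Delta u\le Cu$.

Normalize $\zeta=\zeta_1+i\zeta_2$ to vanish at a point at distance $r$ from $\partial U$. The flat metric is complete at $p$, so the square $|\zeta_1|,|\zeta_2|\le r/2$ maps locally isometrically into $U$. On this square the maximum principle gives
$$u\le M\,\frac{\cosh2\zeta_1+\cosh2\zeta_2}{\cosh r}.$$
Hence $u\le4Me^{-r}$ at the centre. The interior gradient estimate for Poisson's equation on unit discs then bounds $u_\zeta$. ∎

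## 3. Straight lines

In this section the convex projective structure is arbitrary. Along a regular curve $z(s)$, equation (2) gives
$$X''=\mu z'X_z+\overline{\mu z'}\,X_{\bar z}+H|z'|^2X,\qquad \mu=\frac{z''}{z'}+(\log H)_zz'+\frac{\overline{q\,z'^3}}{H|z'|^2}.\tag{3}$$
Along a projective line, $X''$ lies in the span of $X$ and $X'$, so **$\mu$ is real**. We use the real part of this formula for $\mu$ now, and its imaginary part in §7.

In an affine chart containing $\Omega$, the Hilbert norm of a vector $v$ at $P$ is
$$F(v)=1/t_++1/t_-,\qquad\text{where }(-t_-,t_+)=\{t:P+tv\in\Omega\}.$$
It is independent of the chart. Its distance $d_F$ is the logarithm of the usual cross-ratio. If $\phi$ is positive and concave on $\Omega$ in such a chart, then restricting to lines gives
$$|d\log\phi\,(v)|\le F(v).\tag{4}$$

The next comparison is due, with unspecified constants, to Benoist and Hulin [BH]. Comparing the two metrics along chords is an idea of Tholozan [T]; see also [Hi].

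**Lemma 4.** $|v|_g\le F(v)\le4|v|_g$.

*Proof.* Parametrize a chord of $\Omega$ by $g$-arclength $s\in\mathbb R$. Since $H|z'|^2=1$, the sum of the first two terms of $\mu$ is purely imaginary. By Lemma 1, $|\mu|\le\|b\|_g\le2^{-1/2}$. Also $X''=\mu X'+X$.

Write $X=m_+v_++m_-v_-$, where $v_\pm$ represent the endpoints at $s=\pm\infty$ and $m_\pm>0$. Both functions $\rho_\pm=m_\pm'/m_\pm$ solve
$$\rho'=1+\mu\rho-\rho^2$$
on all of $\mathbb R$. The Hilbert norm of the velocity is $F=\rho_+-\rho_->0$.

If $|\rho|\ge2$ then $\rho'\le-\rho^2/4$, which forces blow-up in finite forward or backward time. So $|\rho_\pm|<2$ and $F<4$.

If $|\rho|\le\frac12$ then $\rho'\ge\frac14$. Suppose $\rho_+\le\frac12$ somewhere. Then $\rho_-<\rho_+\le-\frac12$ near $s=-\infty$, and there
$$F'/F=\mu-\rho_+-\rho_-\ge1-2^{-1/2}>0.$$
This gives a half-chord of finite Hilbert length, which is impossible. So $\rho_+>\frac12$. Symmetrically $\rho_-<-\frac12$, and therefore $F>1$. ∎

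Thus "bounded distance" means the same for $g$ and for $F$.

An *edge* is a maximal open segment in $\partial\Omega$. A *vertex* is a point of $\partial\Omega$ lying in no edge. Edges and vertices are the *faces*, and they partition $\partial\Omega$. A *ray* is a straight segment from a point of $\Omega$ to a point of $\partial\Omega$.

**Lemma 5.**

(a) *If $P_j,Q_j\in\Omega$ stay at bounded distance and converge to $\xi,\eta\in\partial\Omega$, then $\xi$ and $\eta$ lie in the same face.*

(b) *Two rays ending in the same face stay at bounded distance when suitably parametrized.*

*Proof.* Take a chart in which $\Omega$ is bounded. For $\delta>0$ let
$$K_\delta=\{(P,Q)\in\bar\Omega^2:\ P+\delta(P-Q)\in\bar\Omega,\ \ Q+\delta(Q-P)\in\bar\Omega\}.$$
By the cross-ratio formula, $d_F$ is bounded on a subset of $\Omega^2$ exactly when that subset lies in some $K_\delta$. A pair of boundary points lies in some $K_\delta$ exactly when the two points are in the same face. Now (a) holds because $K_\delta$ is closed, and (b) holds because it is convex. ∎

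## 4. Coordinates at an end

Suppose first that $h\ne\mathrm{id}$. Apply the Perron–Frobenius theorem to $h^{\pm1}$ acting on the closed dual cone. It gives linear forms $\ell_+$ and $\ell_-$, positive on the cone over $\Omega$, which are eigenvectors for the largest and smallest eigenvalues of $h$.

If $h$ is not parabolic, replace it by $h^{-1}$ if necessary so that its smallest eigenvalue is simple. Complete $\ell_+,\ell_-$ to a Jordan basis by a form $\ell_0$, and put $x=\ell_+/\ell_-$ and $y=\ell_0/\ell_-$. Then
$$h(x,y)=(\alpha x,\ \alpha^cy+\gamma x),\qquad\alpha>1.\tag{5}$$
Here $0<c<1$ and $\gamma=0$ if $h$ is hyperbolic, and $c=1$ otherwise.

If $h$ is parabolic, a Jordan basis starting with $\ell_-$ gives coordinates on $\{\ell_-\ne0\}$ in which
$$h(x,y)=(x+1,\ y+\gamma x),\qquad\gamma\ne0.\tag{6}$$
In this case we put $c=0$ and read $x^c$ as $1$.

The projection $I$ of $\Omega$ to the $x$-axis is $h$-invariant. Hence it is $(0,\infty)$ in (5) and $\mathbb R$ in (6). We have
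$$\Omega=\{x\in I,\ f_-(x)<y<f_+(x)\},$$
where $f_-$ is convex or identically $-\infty$, and $f_+$ is concave or identically $+\infty$. They are not both infinite, since $\Omega$ contains no affine line.

So $\Omega/\langle h\rangle$ is an annulus fibred over the circle $I/\langle h\rangle$, and $U=\tilde U/\langle h\rangle$ is a neighbourhood of its upper or lower end. After changing the sign of $y$ if necessary, $f=f_-$ is finite and one of the following holds.

- *Graph end:* $p$ is the lower end.
- *Epigraph end:* $f_+\equiv+\infty$ and $p$ is the upper end.

Let $\Gamma$ be the graph of $f$. The function
$$w=\frac{y-f(x)}{x^c}$$
is $h$-invariant. The condition $P\to p$ means $w\to0$ at a graph end and $w\to\infty$ at an epigraph end.

**Lemma 6.** *At a graph end, $B=\bar\Gamma$. At an epigraph end, $B$ is a point if $h$ is parabolic, a V if $h$ is hyperbolic, and a segment otherwise.*

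*Proof.* We have $x^c\le1+|x|$. So $\{w<\epsilon\}$ lies within spherical distance $C\epsilon$ of $\Gamma$, and its closure contains $\Gamma$. This proves the first claim.

At an epigraph end, $B$ is the intersection over $N$ of the closures of $\{y>f(x)+Nx^c\}$. Let $o$ be the point at infinity of the vertical lines.

In case (6), the identity $f(x+1)=f(x)+\gamma x$ gives $f=\gamma x^2/2+O(1+|x|)$, and $\gamma>0$ by convexity. Hence $B=\{o\}$.

In case (5), the identity $f(\alpha x)=\alpha^cf(x)+\gamma x$ gives $f(x)\to0$ as $x\to0$. So the part of $B$ in the chart is $\{x=0,\ y\ge0\}$. If $c<1$, then $f=O(x^c)$, and the part of $B$ at infinity is the segment of slopes $[0,\infty]$. If $c=1$, the bound $f\ge-C(1+x)$ from convexity shows that the part at infinity is $\{o\}$. ∎

If $\Sigma$ is a plane, take a chart in which $\Omega$ is bounded and contains $0$. Put $\Gamma=\partial\Omega$, and let $w$ be $1$ minus the Minkowski gauge of $\Omega$. We count this as a graph end. Again $B=\bar\Gamma$, and $P\to p$ means $w\to0$.

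## 5. From ends to poles

**Proposition 7.** *An end of any of the four types in §1 is conformally a punctured disc, and $b$ is meromorphic there.*

*Proof.* **Step 1: at a graph end, $\Gamma$ is locally a finite union of segments.** Since $\Gamma\subset B$, only a broken geodesic end needs comment. Its chain runs monotonically along $\partial\Omega$. If the chain closes up, then $\Omega$ is a polygon. Otherwise it accumulates only at its extremities. These are fixed by $h$, so they are not on $\Gamma$.

**Step 2: quadratic area growth.** (Compare [V] for polytopes.) The function $D=|\log w|$ on $U$ tends to $\infty$ at $p$. It increases along vertical lines directed towards $p$, or along rays from $0$ in the plane case.

The functions $y-f(x)$, $x$ (in case (5)) and $w$ (in the plane case) are positive and concave. So (4) and Lemma 4 give $|\nabla D|_g\le8$. We claim that
$$\operatorname{Area}_g\{D\le N\}\le CN^2\qquad(N\ge1).\tag{7}$$
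By Lemma 4, in any affine coordinates $(x_1,x_2)$,
$$dA_g\le F(\partial_1)F(\partial_2)\,dx_1dx_2.$$
If $h\neq\mathrm{id}$, it is enough to integrate over the part of $\tilde U$ above a compact fundamental interval of $I$.

At an epigraph end, for large $y$ we have $F(\partial_x)\le C$, $F(\partial_y)\le C/y$ and $w\asymp y$. So the area is $O(N)$.

At a graph end, cover the relevant compact part of $\Gamma$ by finitely many small neighbourhoods, in each of which $\Omega$ is $\{x_2>0\}$ or $\{x_1,x_2>0\}$ in suitable affine coordinates. In these two cases respectively,
$$w\asymp x_2,\quad dA_g\le C\frac{dx_1dx_2}{x_2};\qquad\qquad w\asymp\min(x_1,x_2),\quad dA_g\le C\frac{dx_1dx_2}{x_1x_2}.$$
Integrating over $\{w\ge e^{-N}\}$ proves (7).

**Step 3: length and area.** Identify $U$ conformally with the cylinder of points $t+i\sigma$, where $0\le t<t_1\le\infty$ and $\sigma\in\mathbb R/2\pi\mathbb Z$. Choose $D_0\ge1$ with $D\le D_0$ on $\partial U$.

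For $L\ge1$, let $\phi_L$ be $\log(D/D_0)$ truncated to take values in $[0,L]$. By (7) and the gradient bound, each region $\{e^j\le D/D_0\le e^{j+1}\}$ contributes at most $C$ to its Dirichlet integral. By conformal invariance,
$$\iint|\nabla\phi_L|^2\,dt\,d\sigma\le CL.\tag{8}$$
On each line $\sigma=\text{const}$, the function $\phi_L$ runs from $0$ to $L$. If $t_1$ were finite, Cauchy–Schwarz would give $2\pi L^2/t_1\le CL$ for all $L\ge 1$. Thus $t_1=\infty$, and $U$ is a punctured disc.

Next take a point with $t\le T$ and $D=D_0e^L$, where $L\ge1$. It is joined to $p$ by a path along which $D$ increases, and this path cannot meet $\partial U$. So $\phi_L$ takes the value $L$ on every circle $t=t_0\in[T,T+1]$.

By (8), one of these circles has one-dimensional Dirichlet integral at most $CL$. So does one of the segments $\{\sigma=\sigma_0,\ 0\le t\le T+1\}$. Travel from $\partial U$ along this segment and then around this circle. Cauchy–Schwarz gives
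$$L\le C\sqrt{L(T+1)},\qquad\text{so}\qquad L\le C(T+1).$$
Therefore $D\le e^{C(T+1)}$ on $\{t\le T\}$.

Write $b=q\,(dt+i\,d\sigma)^3$. Lemma 1 and (7) give
$$\iint_{t\le T}|q|^{2/3}\,dt\,d\sigma\le\operatorname{Area}_g\{t\le T\}\le e^{C(T+1)}.$$
Since $|q|^{2/3}$ is subharmonic, the mean value inequality on unit discs gives $|q|\le e^{Ct}$ for $t\ge1$. In the coordinate $z=e^{-t-i\sigma}$ this is a polynomial bound in $1/|z|$. Hence $b$ is meromorphic. ∎

## 6. Poles of order at most three

In §§6–7 we fix $(J,b)\in\mathcal C_0(\Sigma)$ and the convex projective structure given by Lemma 2 and (A).

Let $p$ have order $\le3$. Then $h\ne\mathrm{id}$, because a nonzero polynomial cubic differential on $\mathbb C$ has a pole of order $\ge6$ at infinity. By Lemma 2, the circles $|z|=\text{const}$ have bounded $g$-length. So $d_F(P,hP)$ is bounded as $P\to p$.

Suppose $p$ is a graph end. By Lemma 5(a), each $\xi\in\Gamma$ lies in the same face as $h\xi\ne\xi$, and so lies in an edge. Thus $f$ is affine. This rules out (6), and $B=\bar\Gamma$ is a segment. Together with Lemma 6, this proves:

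> $(*)$ $B$ is a point if $h$ is parabolic, a V if $h$ is hyperbolic and $p$ is an epigraph end, and a segment in all other cases.

### Order at most two

The lengths of the circles tend to $0$, so $d_F(P,hP)\to0$. In case (5), inequality (4) applied to $x$ would give $d_F(P,hP)\ge\log\alpha>0$. Hence $h$ is parabolic, and $p$ is a cusp by $(*)$.

### Order three

We first find the eigenvalues of $h$ by moving a loop towards $p$, as in [Lo2]. A cube root of $b/2$ is a $1$-form with a simple pole. So in a suitable coordinate $\zeta=a\log z$, where $a^3=R/2$. Thus $\tilde U$ is a half-plane in the coordinate $\zeta$. Take $h$ to be the generator acting by $\zeta\mapsto\zeta+2\pi ia$. Inverting $h$, as §4 may require, changes neither its type nor its middle eigenvector.

By (2), the frame $M=(X,X_\zeta,X_{\bar\zeta})$ solves a linear system. The matrix
$$M(\zeta)^{-1}hM(\zeta)=M(\zeta)^{-1}M(\zeta+2\pi ia)$$
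is the transport of this system along a segment of fixed length. By Lemma 3, as $\zeta\to p$ it converges to the transport of the system with $u=0$.

For $u=0$, equations (2) have the scalar solutions $e^{2\operatorname{Re}(\nu\zeta)}$, where $\nu^3=1$. So the limit matrix has left eigenvectors $(1,\nu,\bar\nu)$ with eigenvalues
$$\lambda_\nu=e^{-4\pi\operatorname{Im}(\nu a)}.$$
The characteristic polynomial is continuous and invariant under conjugation. Hence these are the eigenvalues of $h$. This is Loftin's formula.

The numbers $\nu a$ are the three cube roots of $R/2$. Their imaginary parts are never all equal, and two are equal exactly when $\operatorname{Re}R=0$. In that case $h$ is quasi-hyperbolic or planar, and $p$ is a geodesic end by $(*)$.

Now let $\operatorname{Re}R\ne0$, so that $h$ is hyperbolic. Let $\ell$ be a nonzero real linear form with $\ell\circ h=\lambda_\nu\ell$. Then $\ell M(\zeta)$ is a left eigenvector of $M(\zeta)^{-1}hM(\zeta)$ for a simple eigenvalue. So it converges projectively to $(1,\nu,\bar\nu)$, which gives $\partial_\zeta\log|\ell(X)|\to\nu$. Along the path $\zeta=-at$, which tends to $p$ as $t\to\infty$, we get
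$$\log|\ell(X)|=-2t\operatorname{Re}(\nu a)+o(t).\tag{9}$$

Exactly one cube root of $R/2$ makes an angle less than $\pi/6$ with the real axis. It has the middle imaginary part, so it corresponds to $\ell_0$. Its real part has the sign of $\operatorname{Re}R$, and the real parts of the other two roots have the opposite sign. By (9), along our path
$$\frac{|y|}{x^c}=\frac{|\ell_0(X)|}{\ell_+(X)^c\,\ell_-(X)^{1-c}}\longrightarrow\begin{cases}0&\text{if }\operatorname{Re}R>0,\\ \infty&\text{if }\operatorname{Re}R<0.\end{cases}$$
Since $f=O(x^c)$, the function $w$ stays bounded in the first case and tends to $\infty$ in the second. So $p$ is a graph end in the first case and an epigraph end in the second. By $(*)$, it is a geodesic end if $\operatorname{Re}R>0$ and a V-end if $\operatorname{Re}R<0$.

## 7. Poles of order $n+3\ge4$

Choose a coordinate $z$ with $z(p)=\infty$, scaled so that
$$b=2(n/3)^3z^{n-3}(1+O(1/z))\,dz^3.$$
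On the universal cover of $U$ put $\tau=z^{n/3}$, with real-valued argument $\arg\tau=\frac n3\arg z$. Choose the flat coordinate $\zeta$ so that $d\zeta/d\tau\to1$ as $|\tau|\to\infty$. Then $g\asymp|d\zeta|^2\asymp|d\tau|^2$, and $r\asymp|\tau|$ for large $|\tau|$.

This cover is $\tilde U$ unless $\Sigma$ is a plane. In that case we lift paths to it.

Parametrize a projective line by $|d\zeta|$-arclength $s$, and write $\zeta'=e^{i\theta}$. Then (3) gives $\mu=i\theta'+u_\zeta e^{i\theta}+e^{-u}e^{-3i\theta}$. Since $\mu$ is real,
$$\theta'=e^{-u}\sin3\theta-\operatorname{Im}(u_\zeta e^{i\theta}).$$
This is the known equation for geodesics of the Blaschke connection (compare [La, MP]), written in flat coordinates. By Lemma 3,
$$\theta'=\sin3\theta+\varepsilon,\qquad|\varepsilon|\le Ce^{-|\tau|/C}.\tag{10}$$

Call a ray an *exit ray* if $P\to p$ along it. Its endpoint lies in $B$, and $s\to\infty$ along it.

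**Lemma 8.** *For each exit ray there is an integer $k$ such that, as $s\to\infty$,*
$$e^{i\theta}\to e^{ik\pi/3},\qquad\arg\tau\to k\pi/3,\qquad\zeta=e^{ik\pi/3}s+O(1).$$

*Proof.* We have $\varepsilon\to0$. Once $|\varepsilon|<1$, the angle $\theta$ cannot cross upwards a value where $\sin3\theta=-1$, or downwards a value where $\sin3\theta=1$. So $\theta$ is bounded. Likewise, any value where $\sin3\theta\ne0$ is eventually crossed in at most one direction. So $\theta$ has a limit $\theta_\infty$, and $\sin3\theta_\infty=0$ by (10).

It follows that $\tau'\to e^{i\theta_\infty}$, so $\tau=se^{i\theta_\infty}(1+o(1))$. Thus $\arg\tau$ converges to some $k\pi/3\equiv\theta_\infty\pmod{2\pi}$. Also $\varepsilon$ is integrable in $s$, by (10).

Put $\psi=|\theta-\theta_\infty|$. For almost every large $s$,
$$|\psi'-(-1)^k\sin3\psi|\le|\varepsilon|.$$
Since $\psi\to0$, integrating shows that $\sin3\psi$ is integrable near $\infty$, and hence so is $\psi$. Finally $|\zeta'-e^{i\theta_\infty}|\le\psi$, which gives the last claim. ∎

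Call $k$ the *index* of the ray. One turn around $p$ changes it by $\pm2n$. When $\Sigma$ is a plane, we therefore regard the index as an element of $\mathbb Z/2n\mathbb Z$.

**Lemma 9.** *Two exit rays have the same index if and only if they end in the same face.*

*Proof.* Suppose the indices agree. In the plane case, choose lifts for which they agree as integers. By Lemma 8, $\zeta_1(s)-\zeta_2(s)$ is bounded.

For large $s$ the two points lie far out in a narrow sector around $\arg\tau=k\pi/3$. Integrating $d\zeta/d\tau=1+o(1)$ along the $\tau$-segment between them gives
$$\zeta_1-\zeta_2=(1+o(1))(\tau_1-\tau_2).$$
So this segment has bounded $g$-length, and Lemma 5(a) applies.

Conversely, suppose the rays end in the same face. By Lemma 5(b), they are joined by paths of bounded $g$-length whose endpoints tend to $p$. Since $g$ is complete, these paths eventually lie in $\tilde U$, and $|\tau|\to\infty$ uniformly on them. Their $|d\tau|$-lengths are bounded, so the variation of $\arg\tau$ along them tends to $0$. Hence the indices agree. ∎

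**Lemma 10.** *Every odd $k$ is the index of an exit ray that ends in an edge.*

*Proof.* Put $\theta_0=k\pi/3$. Choose $N$ so large that on the half-plane
$$\Pi=\{|\arg\tau-\theta_0|<\pi/2,\ \operatorname{Re}(e^{-i\theta_0}\tau)>N\}$$
we have $|\varepsilon|<1$, $|d\tau/d\zeta|>\frac12$ and $|\arg(d\tau/d\zeta)|<\frac\pi6$.

Consider the rays that leave one fixed point of $\Pi$ with $|\theta-\theta_0|<\pi/6$. Since $k$ is odd, $\sin3\theta=\mp1$ at $\theta=\theta_0\pm\pi/6$. By (10), as long as such a ray is in $\Pi$ it keeps $|\theta-\theta_0|<\pi/6$, and therefore
$$\frac d{ds}\operatorname{Re}(e^{-i\theta_0}\tau)\ge\frac12\cos\frac\pi3=\frac14.$$
So the ray never leaves $\Pi$. It has infinite $g$-length, hence infinite flat length, so it is an exit ray. Its limiting angle can only be $\theta_0$, and since it stays in $\Pi$ its index is $k$.

These rays have distinct endpoints, which all lie in one face by Lemma 9. That face is therefore an edge. ∎

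**Proposition 11.** *The end $p$ is a broken geodesic end with $n$ pieces.*

*Proof.* Let $S$ be the set of faces in which exit rays end. We first show that $p$ is a graph end and that $S$ is a partition of $\Gamma$. This is clear if $\Sigma$ is a plane, since then every ray is an exit ray.

Otherwise $h$ shifts the index by $\pm2n$. By Lemma 9, $h$ preserves no face in $S$. In particular no face in $S$ contains a fixed point of $h$. At an epigraph end, the upward vertical rays would be exit rays ending at the fixed point $o$. So $p$ is a graph end, and $B$ consists of $\Gamma$ and its extremities, which are fixed. Each face in $S$ meets $B$ and avoids these extremities, so it lies in $\Gamma$. Conversely, every point of $\Gamma$ is the endpoint of a downward vertical exit ray.

Now we count. By Lemma 9, $\Gamma$ has at most $2n$ faces modulo $h$. It is not a single face, so edges and vertices alternate around the circle $\Gamma/\langle h\rangle$. Let there be $m$ of each, so that $2m\le2n$. By Lemmas 9 and 10, the $n$ odd residues modulo $2n$ give $n$ edges that are distinct modulo $h$. So $m=n$.

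Adjacent edges are not collinear, because their common endpoint is a vertex. Thus $B=\bar\Gamma$ is the closure of a chain with $hY_j=Y_{j+n}$, or an $n$-gon if $\Sigma$ is a plane. ∎

## 8. Proof of the theorem

By (A) and Lemma 1, a convex projective structure is determined by its pair $(J,b)$. So the map is injective.

For a structure in $\mathcal P_0(\Sigma)$, Proposition 7 shows that every end is a conformal puncture at which $b$ is meromorphic. If $b\equiv0$, then $g$ is a complete hyperbolic metric. The surfaces $\mathbb C$, $\mathbb C^*$ and the tori carry no such conformal metric, so in that case $\chi(\Sigma)<0$. Thus the map sends $\mathcal P_0(\Sigma)$ into $\mathcal C_0(\Sigma)$.

By Lemma 2 and (A), every element of $\mathcal C_0(\Sigma)$ comes from a convex projective structure. By §6 and Proposition 11, each end of this structure has the type given in the table. In particular the structure lies in $\mathcal P_0(\Sigma)$. This proves surjectivity and the table. ∎
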